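\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\pp}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\kl}{\mathcal L}
\newcommand{\kn}{\mathcal N}
\newcommand{\kq}{\mathcal Q}
\newcommand{\kx}{\mathcal X}
\newcommand{\gothM}{\mathfrak M}
\newcommand{\shom}{\mathcal Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}

\title{2-Gorenstein stable surfaces with $K_X^2=1$ and $\chi(X)\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

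\begin{document}

\begin{abstract}
We extend the description of Gorenstein stable surfaces with $K_X^2=1$ and $\chi(X)\ge2$ to surfaces on which only $2K_X$ is Cartier. We obtain equations for all of them, apart from certain unions of two components, which we classify more coarsely.

For $p_g=1$ three new families appear next to the classical complete intersections. As a consequence, an irreducible surface with these invariants is smoothable if and only if its bicanonical map is dominant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Franciosi, Pardini and Rollenske proved that a Gorenstein stable surface with $K_X^2=1$ and $p_g(X)>0$, or equivalently $\chi(X)\geq 2$, is a hypersurface of degree $10$ in $\pp(1,1,2,5)$ or a complete intersection of bidegree $(6,6)$ in $\pp(1,2,2,3,3)$ \cite[Thm.~3.3]{FPR17}. They also observed that this fails for \emph{2-Gorenstein} surfaces, those for which $2K_X$ is Cartier. Together with Coughlan they later studied the 2-Gorenstein surfaces with $\chi(X)=3$ \cite{CFPR24}. For $\chi(X)=2$ the Gorenstein locus is investigated in \cite{DR}, but outside it we know only of examples, mostly Galois covers \cite[\S5.3]{FPR17}, \cite{LSS}.

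Here we treat 2-Gorenstein surfaces for all $\chi(X)\geq2$. Call $X$ \emph{split} if it is the union of two components meeting along a curve $\Gamma$ with $K_X\Gamma=\frac12$. Irreducible surfaces and Gorenstein surfaces are never split.

\begin{mainthm}\label{thm: A}
Let $X$ be a 2-Gorenstein stable surface with $K_X^2=1$ and $\chi(X)\geq2$. Then $q(X)=0$ and $p_g(X)\leq3$.
\begin{enumerate}
\item If $p_g(X)=3$, then $X$ is canonically embedded as a complete intersection of bidegree $(2,12)$ in $\pp(1,1,1,4,6)$.
\item If $p_g(X)=2$ and $X$ is not split, then $X$ is canonically embedded as a hypersurface of degree $10$ in $\pp(1,1,2,5)$.
\item If $p_g(X)=1$ and $X$ is not split, then exactly one of the following holds.
\begin{itemize}
\item[$(A)$] $X$ is canonically embedded as a complete intersection of bidegree $(6,6)$ in $\pp(1,2,2,3,3)$, disjoint from the line $\pp(3,3)$.
\item[$(H)$] $X$ is a hypersurface $w^3+t^5+\dots=0$ of degree $15$ in $\pp(1_s,3_t,4_y,5_w)$, and $\omega_X=\OO_X(2)$.
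\item[$(N)$] $X$ is obtained from a surface
\[X'=\{z^2=x_1^2y^2(y+x_1^2)+xf_7(x,x_1,y)\}\subset\pp(1_x,1_{x_1},2_y,4_z)\]
by glueing the nodal curve $\{x=0\}$ to itself via the involution $u\mapsto\frac{3-u}{1+u}$ of its normalisation, where $u=z/(x_1^2y)$.
\item[$(Q)$] $X$ is the quotient of a surface
\[\{x^2=f_2(x_1,x_2),\ z^2=f_8(x,x_1,x_2,y)\}\subset\pp(1_x,1_{x_1},1_{x_2},2_y,4_z)\]
by the involution changing the signs of $x_1,x_2,y,z$. Here $f_8$ is invariant and contains $y^4$.
\end{itemize}
The bicanonical map $X\dashrightarrow\pp^2$ has degree $4$, $3$, $2$ in the cases $(A)$, $(H)$, $(N)$ respectively. In case $(Q)$ its image is a conic.
\end{enumerate}
\end{mainthm}

Part (ii) is also found in \cite{CFPR24}; our proof is independent of it. The general surface in (i) is an elliptic surface with a contracted $(-4)$-section, as studied in \cite{BFH}.

A split surface is glued from two pairs, which we call \emph{halves}. In Section~\ref{sec: split} we divide halves into five numerical types $\mathsf D,\mathsf E,\mathsf F,\mathsf G_0,\mathsf G_1$ and list their possible normalisations.

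\begin{mainthm}\label{thm: B}
The halves of a split 2-Gorenstein stable surface with $K_X^2=1$ and $\chi(X)\ge2$ have the following types, and all these combinations occur:
\[
\chi=4:\ \mathsf{EE};\qquad \chi=3:\ \mathsf{DD},\ \mathsf{DE},\ \mathsf{EF};\qquad
\chi=2:\ \mathsf{FF},\ \mathsf{DF},\ \mathsf{DG}_0,\ \mathsf{EG}_0,\ \mathsf{EG}_1.
\]
\end{mainthm}

Among the surfaces of type $\mathsf{EF}$ we find a $28$-dimensional family which appears to be missing from the list in \cite[Thm.~1.1]{CFPR24}; see Example~\ref{ex: new}.

The Gorenstein surfaces in $\overline\gothM_{1,2}$ are all smoothable \cite{FPR17}. In Section~\ref{sec: moduli} we determine what replaces this statement for irreducible surfaces of index two.

\begin{mainthm}\label{thm: C}
The open subset of $\overline\gothM_{1,2}$ parametrising irreducible 2-Gorenstein surfaces has exactly two connected components, both irreducible of dimension $18$. The first consists of the surfaces of types $(A)$, $(H)$, $(N)$, and those of type $(H)$ form a divisor in it. The second consists of the surfaces of type $(Q)$.

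In particular, such a surface is $\IQ$-Gorenstein smoothable if and only if its bicanonical map is dominant.
\end{mainthm}

As in \cite{FPR17} we restrict to a canonical curve, on which $\omega_X$ now induces a generalised spin structure in the sense of \cite{CFPR23,CFPR24}. The rings computed there belong to reduced curves, whereas the types $(H)$ and $(N)$ come from non-reduced ones. Instead of lifting the relations of such rings, we pass to a square root of $K_X$, to a partial normalisation or to a double cover. Each of these has a section ring which is a complete intersection.

We do not treat surfaces of higher index, nor those with $p_g>0$ and $\chi\leq1$, which exist in index two (Example~\ref{ex: cones}). For halves of types $\mathsf F$, $\mathsf G_0$, $\mathsf G_1$ we give neither equations nor a list of the irreducible families.

\subsection*{Notations and conventions}
We work over $\IC$, and stable surfaces are connected.
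\begin{itemize}
\item $\gothM_{a,b}\subset\overline\gothM_{a,b}$ are the Gieseker moduli space and the moduli space of stable surfaces with $K^2=a$ and $\chi=b$.
\item A divisor on a demi-normal surface $Y$ is a Weil divisor with no component in the non-normal locus. We set $R(Y,H)=\bigoplus_{m\ge0}H^0(mH)$. A section of a $\IQ$-Cartier divisor vanishes at a point if those of its powers which are sections of line bundles do.
\item For a torsion-free sheaf $M$ on a Cohen--Macaulay curve we set $M^*=\shom(M,\omega)$, so that $\chi(M^*)=-\chi(M)$. In rank one, $\deg M=\chi(M)-\chi(\OO)$.
\end{itemize}

\section{Stable surfaces and section rings}

Throughout, $X$ is a 2-Gorenstein stable surface with $K_X^2=1$, and $L=\OO_X(2K_X)$. Pull-backs of $L$ are denoted by the same letter.

\subsection{Normalisation and glueing}\label{ssec: glueing}
Let $D\subset X$ be the non-normal locus and $\bar D$ its preimage in the normalisation $\bar X$. The normalisation $\bar D^\nu$ carries an involution $\tau$ preserving the different $\Diff$. By \cite[Thm.~5.13]{Ko} the triple $(\bar X,\bar D,\tau)$ determines $X$, and every such triple with $(\bar X,\bar D)$ log-canonical and $K_{\bar X}+\bar D$ ample arises from a stable surface. The same holds for pairs. A section of $m(K_{\bar X}+\bar D)$ descends to $X$ if and only if its residue $r$ on $\bar D^\nu$ satisfies $\tau^*r=(-1)^mr$ \cite[Prop.~5.8]{Ko}.

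Suppose that $2(K_{\bar X}+\bar D)$ is Cartier and that $\tau$ fixes no point of coefficient $\frac12$ in $\Diff$. Then the glued surface is 2-Gorenstein. Indeed, near each equivalence class of points we can choose a $\tau$-invariant generator of $\OO(2K_{\bar D^\nu}+2\Diff)$ with leading term $(du/u)^2$ at the points of coefficient one. It matches at the nodes of $\bar D$, so it lifts to a local generator on $\bar X$, and this descends.

Let $\Gamma$ be an irreducible component of $D$. \emph{Cutting $X$ along $\Gamma$} means performing only the glueing over the other components of $D$. This gives a finite map $\pi\colon X'\to X$ and an slc pair $(X',\Gamma')$, possibly disconnected, with
\[K_{X'}+\Gamma'=\pi^*K_X,\qquad \pi_*\OO_{X'}(-\Gamma')=\mathcal I_\Gamma .\]
The curves $\Gamma$ and $\Gamma'$ are seminormal \cite[Thm.~1.13]{Fu}. The reduced boundary of an slc surface has at most two branches at any point, so $\Gamma'$ is nodal. Put
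\[\kq=\pi_*\OO_{X'}/\OO_X=\pi_*\OO_{\Gamma'}/\OO_\Gamma .\]
Since $X$ is $S_2$, this is a torsion-free sheaf of rank one on $\Gamma$. Dualising gives
\begin{equation}\label{eq: Q}
0\to\pi_*\omega_{X'}\to\omega_X\to\kq^*\to0 .
\end{equation}

\begin{lem}\label{lem: cut}
Assume $L\Gamma=1$. Then $p_a(\Gamma)\leq1$ and $\chi(\kq)\leq1$. If $\Gamma'$ is a disjoint union of two smooth rational curves, then $\Gamma\cong\pp^1$.
\end{lem}
\begin{proof}
Let $n$ be the number of points of $\Gamma^\nu$ over singular points of $\Gamma$. Their preimages in $\Gamma'^\nu$ have coefficient one in $\Diff$ (compare \cite[Lem.~29, 30]{LR14}). The Hurwitz formula gives
\[1=\deg(K_{\Gamma'^\nu}+\Diff)\geq2\bigl(2g(\Gamma^\nu)-2+n\bigr).\]
Hence $\Gamma$ is smooth of genus at most one, or rational with one node.

If $\Gamma'=\pp^1\sqcup\pp^1$, then $\OO_{\Gamma^\nu}/\OO_\Gamma$ is a torsion subsheaf of $\kq$, so $\Gamma\cong\pp^1$ and $\chi(\kq)=1$. In all other cases $\chi(\kq)\le\chi(\OO_{\Gamma'})\leq1$.
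\end{proof}

\subsection{Vanishing and section rings}
Let $(Y,\Delta)$ be a projective slc surface with reduced boundary and $G$ a $\IQ$-Cartier divisor with $G-K_Y-\Delta$ ample. Then $H^i(G)=0$ for $i>0$, and if $G$ is Cartier also $H^i(G-\Delta)=0$ for $i>0$ \cite[Thms.~1.7, 1.11]{Fu}. Divisorial sheaves on $Y$ are Cohen--Macaulay, so Serre duality applies to them. In particular $H^1(mK_X)=0$ for $m\neq0,1$. Riemann--Roch for Cartier divisors \cite[Thm.~3.1]{LR16} for even $m$, and duality for odd $m$, give
\begin{equation}\label{eq: RR}
\chi(mK_X)=\chi(X)+\tfrac12m(m-1)\qquad(m\in\IZ).
\end{equation}

\begin{lem}\label{lem: ci}
Let $H$ be an ample $\IQ$-Cartier divisor on a connected slc surface $Y$, with $K_Y\sim kH$ and $H^1(mH)=0$ for all $m\in\IZ$. Let $P\subset S=R(Y,H)$ be generated by three homogeneous elements without common zeros, and let $h(T)$ be the Hilbert series of $\bar S=S/P_+S$. Then $S$ is a free $P$-module. Moreover:
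\begin{enumerate}
\item if $h=1+T^a$, then $S=P[z]/(z^2-f)$ with $\deg z=a$ and $f\in P$;
\item if $h=1+T^a+T^{2a}$, then $S=P[w]/(w^3+\dots)$ with $\deg w=a$;
\item if $h=(1+T^a)(1+T^b)$ with $b=a$ or $b>2a$, then $S=P[z_1,z_2]/(f_1,f_2)$, where $z_1,z_2$ have degrees $a,b$ and $f_i\equiv z_i^2$ modulo $P_+$.
\end{enumerate}
\end{lem}
\begin{proof}
The local cohomology of $S$ at the vertex is $\bigoplus_m H^1(mH)=0$ in degree two and $\bigoplus_m H^2(mH)$ in degree three. So $S$ is Cohen--Macaulay with canonical module $S(k)$. Therefore $S$ is free over $P$, generators and relations of $\bar S$ lift to generators and relations of $S$ over $P$, and multiplication into the top degree of $\bar S$ is a perfect pairing. The last fact forces $\bar S$ to be $\IC[z]/(z^2)$, $\IC[w]/(w^3)$ and $\IC[z_1,z_2]/(z_1^2,z_2^2)$ respectively. When $a=b$ one takes an isotropic basis of $\bar S_a$.
\end{proof}

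\section{Canonical curves and canonical rings}

\subsection{Canonical curves}
A \emph{canonical curve} is the zero scheme of a section $x\in H^0(K_X)$ that does not vanish identically on any component.

\begin{lem}\label{lem: exist}
The surface $X$ has at most two components. If a non-zero section of $K_X$ vanishes on a component, then $X$ is split. A canonical curve exists if $p_g(X)\geq2$, or if $p_g(X)=1$ and $X$ is not split.
\end{lem}
\begin{proof}
We argue as in \cite[\S3]{CFPR24}. On each component of $\bar X$ the number $L^2=2L(K_{\bar X}+\bar D)$ is even and positive, and these numbers add up to $4$.

Suppose $X=X_1\cup X_2$. As $X$ is connected and $S_2$, the components meet along a curve $\Gamma$. If $x\neq0$ vanishes on $X_2$, its divisor on $\bar X_1$ has $L$-degree one and contains the preimage of $\Gamma$, hence equals it. So $L\Gamma=1$, and $x$ is unique up to a scalar. The last claim follows.
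\end{proof}

Fix a canonical curve $C=\{x=0\}$ and put $\kl=\omega_X/x\OO_X$. The sheaves $\OO_C=\OO_X/x\OO_X(-K_X)$ and $\kl$ are Cohen--Macaulay. Dualising their defining sequences gives
\[\omega_C=L|_C,\qquad \kl\cong\kl^* .\]
Multiplication induces a map $\kl\otimes\kl\to L|_C$ which is generically an isomorphism. By vanishing and \eqref{eq: RR} we have $h^0(\OO_C)=1$, $h^0(\omega_C)=2$ and $\chi(\kl)=0$.

Since $LC=2$, either $C$ is integral or $C=C_1+C_2$ as a cycle, with $C_i$ integral and $LC_i=1$. We allow $C_1=C_2$. Let $M_i$ be $\kl|_{C_i}$ modulo torsion. For $\{i,j\}=\{1,2\}$ there are exact sequences
\begin{equation}\label{eq: decomposition}
0\to\omega_{C_j}\to\omega_C\to L|_{C_i}\to0,\qquad 0\to M_j^*\to\kl\to M_i\to0 .
\end{equation}
Indeed, the duals of $\OO_C\to\OO_{C_j}$ and $\kl\to M_j$ are saturated subsheaves which agree with the required kernels at the generic points.

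\begin{prop}\label{prop: curve}
One of the following holds.
\begin{itemize}
\item[(a)] $\omega_C$ is globally generated and $h^0(\kl)\leq1$.
\item[(b)] $C=C_1+C_2$ with $p_a(C_i)=1$, and $|\omega_C|$ has a unique base point $p$. It is a smooth point of both $C_i$, and $L|_{C_i}=\OO(p)$. Moreover $\deg M_1=\deg M_2\in\{0,-1\}$. If $C$ is reduced, then the $C_i$ meet only at $p$, transversally, and $\kl=M_1\oplus M_2$ with $\deg M_i=0$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose first that $C$ is reduced and $\omega_C$ is globally generated; this covers integral curves. The direct image of $\kl$ under the canonical map $C\to\pp^1$ has rank two and $\chi=0$. If $h^0(\kl)\geq2$, it has a summand of positive degree, so $\kl\otimes L^{-1}$ has a non-zero section. Its square is a non-zero section of $L^{-1}|_C$, which is absurd. So (a) holds.

Now let $C=C_1+C_2$. The map $H^1(\omega_{C_j})\to H^1(\omega_C)$ is bijective, so $H^0(\omega_C)\to H^0(L|_{C_i})$ is onto. Taking Euler characteristics in \eqref{eq: decomposition} gives $p_a(C_1)=p_a(C_2)=:g$ and $\chi(M_1)=\chi(M_2)$. We claim that
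\begin{equation}\label{eq: claim}
g\leq1,\qquad\chi(M_i)\geq-1 .
\end{equation}

If $C$ is reduced, then $2=2g-1+\operatorname{length}(C_1\cap C_2)$, and $\kl\subset M_1\oplus M_2$ even gives $\chi(M_i)\geq0$.

If $C_1=C_2=\Gamma\subset D$, then $M_i=\kq^*$ by \eqref{eq: Q}, and Lemma~\ref{lem: cut} applies.

If $C_1=C_2=\Gamma\not\subset D$, then $K_X\sim2\Gamma$. The sheaves $\kn_m=\OO_X(m\Gamma)/\OO_X((m-1)\Gamma)$ are torsion-free of rank one on $\Gamma$, and
\begin{equation}\label{eq: N}
\kn_0=\OO_\Gamma,\qquad \kn_2=M_i,\qquad \kn_m^*=\kn_{3-m},\qquad \kn_{m+4}=\kn_m\otimes L .
\end{equation}
Two independent sections of $\kn_m$ give five independent sections of the line bundle $\kn_{4m}$ of degree $m$, which is impossible for $m\leq3$. Hence $g=h^0(\kn_3)\leq1$ and $-\chi(M_i)\leq h^0(\kn_1)\leq1$. This proves \eqref{eq: claim}.

In particular $C_i$ is Gorenstein. Multiplication gives an injection
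\begin{equation}\label{eq: square}
M_i\hookrightarrow\shom(M_i,L|_{C_i})
\end{equation}
of colength $1-2\deg M_i$, so $\deg M_i\leq0$.

If $g=0$, then $\omega_C$ is globally generated, and $h^0(\kl)\leq h^0(M_1)+h^0(M_2^*)=|\chi(M_1)|\leq1$.

If $g=1$, then $L|_{C_i}$ has one section, vanishing at one smooth point. If in addition $C$ is reduced, then $C_1\cap C_2$ has length one. The section of $\omega_{C_i}\subset\omega_C$ vanishes on $C_j$, so this smooth point is $C_1\cap C_2$. Finally $\deg M_i=0$, and comparing Euler characteristics gives $\kl=M_1\oplus M_2$.
\end{proof}

\begin{prop}\label{prop: q}
If $\chi(X)\geq2$, then $q(X)=0$ and $p_g(X)\leq3$.
\end{prop}
\begin{proof}
We may assume $p_g(X)\geq2$, so that there is a canonical curve. Suppose $q(X)>0$. For non-trivial $\eta\in\Pic^0(X)$ we have $H^0(\eta^{\pm1})=0$, hence
\[h^0(\kl\otimes\eta)\geq h^0(\omega_X\otimes\eta)\geq\chi(X)\geq2 .\]
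By semicontinuity also $h^0(\kl)\geq2$, so we are in case (b). By \eqref{eq: decomposition}, the sheaves $M_1\otimes\eta$ and $M_2^*\otimes\eta$ are then trivial for every $\eta\in\Pic^0(X)$. Thus every $\eta$ is trivial on $C_{\rm red}$.

On the other hand, slc singularities are Du Bois \cite[Ch.~6]{Ko}, so $H^1(X,\IC)\to H^1(\OO_X)$ is onto and $\Pic^0(X)$ contains a non-trivial torsion element. In the corresponding connected \'etale cover the preimage of $C$ is ample, hence connected. So this element is non-trivial on $C_{\rm red}$, a contradiction.

Therefore $q(X)=0$ and $p_g(X)=1+h^0(\kl)\leq3$.
\end{proof}

For the rest of this section we assume that $\chi(X)\geq2$ and that a canonical curve exists. We write $R=R(X,K_X)$. Since $H^1(mK_X)=0$ for all $m$, the graded pieces of $R/xR$ are $H^0(L^k|_C)$ and $H^0(\kl\otimes L^k)$. In particular, in case (b) the point $p$ is the only base point of $|2K_X|$. By \eqref{eq: RR}, the Hilbert series of $R$ for $p_g=1,2,3$ is respectively
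\begin{equation}\label{eq: Hilbert}
\frac{(1+T^3)^2}{(1-T)(1-T^2)^2},\qquad
\frac{(1+T)(1+T^5)}{(1-T)(1-T^2)^2},\qquad
\frac{(1+T)(1+T^6)}{(1-T)^2(1-T^4)} .
\end{equation}

\subsection{Surfaces whose bicanonical image is a conic}

\begin{prop}\label{prop: conic}
Assume that $p_g(X)=1$, that $C$ is as in case (b), and that the bicanonical image is a smooth conic. Then $X$ is of type $(Q)$. The double cover is defined by a divisorial sheaf which is locally isomorphic to $\OO_X$ or to $\omega_X$.
\end{prop}
\begin{proof}
The bicanonical map is a morphism from $X\setminus\{p\}$ to the conic. Pulling back $\OO_{\pp^1}(1)$ gives a divisor $F$ with $2F\sim2K_X$ and sections $x_1,x_2$ which generate $\OO_X(F)$ outside $p$. We have $R_2=\langle x_1^2,x_1x_2,x_2^2\rangle$. Put $\eta=F-K_X$. Then $2\eta\sim0$, and $\eta\not\sim0$ because $p_g(X)=1$. Hence $H^0(\eta)=0$.

Let $c=\chi(\OO_X(\eta))=h^0(F)-h^1(F)$. As $\eta$ is numerically trivial, $\chi(mK_X+\eta)=c+\frac12m(m-1)$ for even $m$, and by duality for odd $m$. For $m\geq2$ this number is $h^0(mK_X+\eta)$. For any divisor $G$, the Koszul complex of $x_1,x_2$ on $X\setminus\{p\}$ gives
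\[2h^0(G)\leq h^0(G-F)+h^0(G+F).\]
For $G=F$ we get $h^0(F)\leq2$. For $G=3K_X$ we get $10\leq(c+1)+(c+6)$. So $c=h^0(F)=2$ and $h^1(\eta)=h^1(F)=0$.

Let $Y\to X$ be the double cover defined by $\eta$. It is \'etale in codimension one, and Lemma~\ref{lem: ci} applies to
\[S=R(Y,K_Y)=R\oplus\bigoplus_{m\ge0}H^0(mK_X+\eta),\]
whose Hilbert series is $(1+T^4)/(1-T)^3$. Complete $xx_1,xx_2$ to a basis of $H^0(2K_X+\eta)$ by an element $y$.

We claim that $y$ does not vanish at $p$. The ring $S$ is Cohen--Macaulay and $x_1,x_2$ have finitely many common zeros, so $S$ is free over $\IC[x_1,x_2]$, with $1,x,y$ part of a basis. Hence
\[R_3=xR_2\oplus\langle x_1y,x_2y\rangle .\]
The bicanonical map contracts $C_1$, so we may assume that $x_2$ vanishes on $C_1$. Since $\kl$ has no cohomology, $M_1$ has degree $0$ and no sections. By \eqref{eq: decomposition}, $R_3$ maps onto the one-dimensional space $H^0(M_1\otimes L)$, which is therefore spanned by $x_1y$. This section generates $M_1\otimes L$ at $p$, because $H^0(M_1\otimes L(-p))=H^0(M_1)=0$. As \eqref{eq: square} has colength one, $x_1^2y^2|_{C_1}$ vanishes at $p$ to order at most one. But $x_1^2$ vanishes at $p$, so $y^2$ does not.

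Now apply Lemma~\ref{lem: ci} to $P=\IC[x_1,x_2,y]$, where $h=(1+T)(1+T^4)$. We obtain generators $x,z$ and relations $x^2=f_2(x_1,x_2)$ and $z^2+\dots=0$. The invariant part of $P\oplus Px$ in degree $4$ has dimension $8=\dim R_4$, so $z$ can be chosen anti-invariant. Completing the square gives $z^2=f_8$ with $f_8$ invariant. If $f_8$ did not contain $y^4$, then $(0:0:0:1:0)$ would lie on $Y$. All elements of $R_m$ with $4\nmid m$ would vanish there, although $2K_X$ is ample and Cartier.

Finally, $K_X+\eta$ is Cartier outside $p$, and $y$ trivialises $2K_X+\eta$ near $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: A}}
The first assertion is Proposition~\ref{prop: q}. In each of the cases (i)--(iii) a canonical curve exists by Lemma~\ref{lem: exist}.

\subsubsection*{The case $p_g=3$}
Here $h^0(\kl)=2$. So we are in case (b), the $M_i$ are trivial, and the maps $H^0(\kl)\to H^0(M_i)$ are onto. A general $x_1\in R_1$ is non-zero on both $C_i$, so $x_1^2$ vanishes on $C$ only at $p$. By \eqref{eq: decomposition}, $R_4$ maps onto $H^0(C_1,\OO(2p))$, so some $v\in R_4$ does not vanish at $p$. Now \eqref{eq: Hilbert} and Lemma~\ref{lem: ci}, applied to $\IC[x,x_1,v]$, prove (i).

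\medskip
From now on $p_g(X)\leq2$ and $X$ is not split.

\subsubsection*{Case (a)}
Let $y_1,y_2\in R_2$ lift a basis of $H^0(\omega_C)$, and apply Lemma~\ref{lem: ci} to $\IC[x,y_1,y_2]$. For $p_g=1$ we obtain type $(A)$, and the bicanonical map is finite of degree $4$.

For $p_g=2$ we obtain a complete intersection of bidegree $(2,10)$ in $\pp(1,1,2,2,5)$. If the relation of degree two did not involve the $y_i$, it would be a product of two canonical sections, and $X$ would be split by Lemma~\ref{lem: exist}. So one of the $y_i$ can be eliminated, which gives the hypersurface in (ii).

It remains to show that in case (b) we have $p_g=1$ and one of the types $(H)$, $(N)$, $(Q)$.

\subsubsection*{Case (b) with $C$ reduced}
Trivialise $L$ near $p$ and consider the algebra $B=\widehat\OO_{X,p}\oplus\widehat\omega_{X,p}$. Let $z_i$ generate $M_i$ at $p$. Its square vanishes on $C_j$, and \eqref{eq: square} has colength one, so $z_i^2$ is a local parameter on $C_i$. Hence $B/xB=\IC[[z_1,z_2]]/(z_1z_2)$ and
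\[B=\IC[[x,z_1,z_2]]/(f),\qquad f\equiv z_1z_2\pmod x .\]
Here $f$ is even, and $\widehat\OO_{X,p}$ is the even part of $B$.

Suppose $X=X_1\cup X_2$, with intersection curve $\Gamma$. The section $x^2$ vanishes along a curve on each component, and $X$ is smooth at the generic points of $C$. So we may number the components so that $C\cap X_i=C_i$ as sets. Then $\Gamma$ meets $C$ only at $p$. There $f=f_1f_2$ with $f_i\equiv z_i$ modulo $x$, so $x^2$ is a local parameter on $\Gamma$. Thus $L\Gamma=1$ and $X$ is split. We conclude that $X$ is irreducible and $R$ is a domain.

Suppose $p_g=2$, say $M_1\cong\OO_{C_1}$. Choose $x_1\in R_1$ which is zero on $C_2$ but not on $C_1$, and $y\in R_2$ which is zero on $C_1$ but not on $C_2$. Then $R_2=\langle x^2,xx_1,x_1^2,y\rangle$ and $x_1y\in xR_2$. After changing $x_1$ and $y$ by elements of $xR$ this relation becomes $x_1y=\lambda x^3$, and $\lambda\neq0$. So $x_1$ vanishes to order $3$ along $C_2$, contradicting $LK_X=2$.

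Thus $p_g=1$ and $H^0(M_i)=0$. Choose a basis $x^2,y_1,y_2$ of $R_2$ with $y_i$ vanishing on $C_j$. Then $y_1y_2=xr$ for some $r\in R_3$. Let $\mathfrak n$ be the maximal ideal of $B$. The $y_i$ are even and vanish at $p$, so $xr\in\mathfrak n^4$. As $x$ does not divide the quadratic part of $f$, it is not a zero-divisor in $\operatorname{gr}_{\mathfrak n}B$, and hence $r\in\mathfrak n^3$. Therefore $r|_{C_i}$ lies in $H^0(M_i\otimes L(-p))=H^0(M_i)=0$, and $y_1y_2\in x^2R_2$. So the bicanonical image is a conic, which is smooth because $R$ is a domain. By Proposition~\ref{prop: conic}, $X$ is of type $(Q)$.

\subsubsection*{Case (b) with $C=2\Gamma$ and $\Gamma\not\subset D$}
We use the sheaves \eqref{eq: N}, where now $\deg\kn_1\in\{0,1\}$. A section of $\kn_1$ would give $h^0(\Gamma)=2$ and hence $p_g\geq3$. So $\kn_1$ has degree zero and no cohomology, and the same holds for $\kn_2=\kn_1^*$. It follows that $p_g=1$ and that $H^1(m\Gamma)=0$ for all $m$.

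Let $S=R(X,\Gamma)$ and let $s\in S_1$ define $\Gamma$. The Hilbert series of $S/sS=\bigoplus H^0(\kn_m)$ is
\[1+T^3+\sum_{m\geq4}\lfloor m/4\rfloor T^m=\frac{1+T^5+T^{10}}{(1-T^3)(1-T^4)} .\]
Choose $t\in S_3$ and $y\in S_4$ non-zero on $\Gamma$. The only zero of $y$ on $\Gamma$ is $p$. Multiplication by $t$ embeds $\kn_1$ in $\kn_4=\OO_\Gamma(p)$ with colength one. The cokernel is not supported at $p$, since $\kn_1\not\cong\OO_\Gamma$. So $t$ does not vanish at $p$.

Lemma~\ref{lem: ci}, applied to $\IC[s,t,y]$, now shows that $S$ is a hypersurface ring with equation $w^3+\dots=0$ of degree $15$. The monomial $t^5$ occurs: otherwise all sections of $m\Gamma$ with $3\nmid m$ would vanish at $(0:1:0:0)\in X$, although $4\Gamma$ is ample and Cartier. So $X$ is of type $(H)$. The bicanonical map $(s^4:st:y)$ has degree $3$.

\subsubsection*{Case (b) with $C=2\Gamma$ and $\Gamma\subset D$}
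Cut $X$ along $\Gamma$. The surface $X'$ is connected, because $X$ is not split. The section $\pi^*x$ of $K_{X'}+\Gamma'$ vanishes along $\Gamma'$, and $L\Gamma'=2=LK_X$, so $K_{X'}\sim0$. By \eqref{eq: Q},
\[2\leq\chi(X)=\chi(X')-\chi(\kq)=2-q(X')+\deg M_1 .\]
Hence $p_g(X)=1$, $q(X')=0$ and $\chi(\OO_{\Gamma'})=\chi(\kq)=0$. Being ample, $\Gamma'$ is a connected nodal curve of arithmetic genus one.

Let $R'=R(X',\Gamma')\supset R$. Then $R_1'=\langle x,x_1\rangle$, where the residue $\theta$ of $x_1$ spans $H^0(\omega_{\Gamma'})$. By \S\ref{ssec: glueing} we have $x^2,xx_1\in R_2$, and $x_1^2\in R_2$ if and only if $\tau^*\theta=\pm\theta$. In that case the bicanonical image is a smooth conic, so $X$ is of type $(Q)$.

The condition $\tau^*\theta=\pm\theta$ holds if $\Gamma'$ is smooth. If $\Gamma'$ is reducible, its two components are exchanged by $\tau$, hence rational. On each the different has degree $\frac52$, so each has at most two points over nodes. Thus $\Gamma'$ is a cycle of two smooth rational curves, $\tau$ permutes the poles of $\theta$, and the condition holds again.

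So if $X$ is not of type $(Q)$, then $\Gamma'$ is irreducible and rational, with one node whose preimage $\{a,b\}$ is not $\tau$-invariant. The different is invariant, has degree $3$ and contains $a+b$. Up to exchanging $a$ and $b$, we must have
\[\Diff=a+b+c,\qquad\tau(a)=a,\qquad\tau(b)=c .\]
The section $x_1^2$ of $L|_{\Gamma'}$ has divisor $2c$. As $|2c|$ is base-point free, some $y\in R_2'$ does not vanish at $c$. The graded pieces of $R'/xR'$ are $H^0(L^k|_{\Gamma'})$ and $H^0(\omega_{\Gamma'}\otimes L^k)$, so its Hilbert series is $(1+T^4)/((1-T)(1-T^2))$. By Lemma~\ref{lem: ci}, $X'$ has an equation
\[z^2=\varphi(x_1^2,y)+xf_7(x,x_1,y)\]
with $\varphi$ a binary quartic. The curve $z^2=\varphi$ is irreducible, has one node, and is ramified over $x_1^2=0$ at the smooth point $c$. So we can normalise $\varphi=x_1^2y^2(y+x_1^2)$. In the coordinate $u=z/(x_1^2y)$ we have $(a,b,c)=(1,-1,\infty)$, after possibly changing the sign of $z$. This forces $\tau(u)=(3-u)/(1+u)$, so $X$ is of type $(N)$. Finally $R_2=\langle x^2,xx_1,y+\lambda x_1^2\rangle$ for some $\lambda$, so the bicanonical map has degree $2$.

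The bicanonical map distinguishes the four types, and Theorem~\ref{thm: A} is proved.\qed

\section{Split surfaces}\label{sec: split}

A \emph{half} is an irreducible slc pair $(Y,\Gamma)$ with $\Gamma$ reduced, such that $L=2(K_Y+\Gamma)$ is ample and Cartier, $L^2=2$ and $L\Gamma=1$. Then $K_YL=0$, and $\Gamma$ is an irreducible nodal curve with $2p_a(\Gamma)-2\leq\frac12$. Cutting a split surface along the intersection of its components gives two halves.

\subsection{The five types}
Put $a(Y)=\chi(\OO_Y(-\Gamma))=p_g(Y)-q(Y)+p_a(\Gamma)$.

\begin{prop}\label{prop: halves}
Every half has one of the following types.
\begin{center}
\begin{tabular}{cccccl}
\toprule
type & $p_g(Y)$ & $q(Y)$ & $p_a(\Gamma)$ & $a(Y)$ & equation\\
\midrule
$\mathsf D$ & 1 & 0 & 0 & 1 & $Y_{10}\subset\pp(1,2,2,5)$\\
$\mathsf E$ & 1 & 0 & 1 & 2 & $Y_{12}\subset\pp(1,1,4,6)$\\
$\mathsf F$ & 0 & 0 & 1 & 1 &\\
$\mathsf G_0$ & 0 & 0 & 0 & 0 &\\
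$\mathsf G_1$ & 0 & 1 & 1 & 0 &\\
\bottomrule
\end{tabular}
\end{center}
In the first two cases $K_Y\sim0$ and $\Gamma\in|\OO_Y(1)|$.
\end{prop}
The letters $\mathsf D$ and $\mathsf E$ are borrowed from the names used in \cite{CFPR24} for unions of two K3 surfaces.

\begin{proof}
Riemann--Roch and vanishing give $a(Y)=\chi(L-\Gamma)=h^0(L-\Gamma)\geq0$. This settles the case $p_g(Y)=0$.

If $p_g(Y)>0$, then $K_YL=0$ implies $K_Y\sim0$. So $\Gamma$ is ample, $H^1(\OO_Y(-\Gamma))=0$ and $q(Y)\leq p_a(\Gamma)\leq1$. By duality the cup product on $H^1(\OO_Y)$ is a non-degenerate alternating form, hence $q(Y)=0$.

Let $x$ define $\Gamma$. The graded pieces of $R(Y,\Gamma)/(x)$ are $H^0(L^k|_\Gamma)$ and $H^0(\omega_\Gamma\otimes L^k)$. For $p_a(\Gamma)=0$ and $1$ its Hilbert series is respectively
\[\frac{1+T^5}{(1-T^2)^2}\qquad\text{and}\qquad\frac{1+T^6}{(1-T)(1-T^4)} ,\]
and it contains two elements of degrees $(2,2)$, respectively $(1,4)$, without common zeros. Now apply Lemma~\ref{lem: ci}.
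\end{proof}

\begin{example}\label{ex: cones}
On the quadric cone take a ruling $\Gamma$ and general plane sections $\Lambda_1,\Lambda_2$. Write $\Lambda_1\cap\Lambda_2=\{n_1,n_2\}$ and $b_i=\Lambda_i\cap\Gamma$. By \S\ref{ssec: glueing}, each of the following involutions of $\Lambda_1\sqcup\Lambda_2$ defines a half $Y$. If $\Lambda\subset Y$ is the image of $\Lambda_1\cup\Lambda_2$, then $\chi(Y)=1+\chi(\OO_\Lambda)$. The boundary of $Y$ has arithmetic genus one exactly when $b_1$ and $b_2$ become identified.
\begin{itemize}
\item The isomorphisms $\Lambda_1\to\Lambda_2$ sending $(b_1,n_1,n_2)$ to $(b_2,n_1,n_2)$, $(b_2,n_2,n_1)$ and $(n_1,n_2,b_2)$ give $\chi(\OO_\Lambda)=1,0,-1$, hence the types $\mathsf E$, $\mathsf F$, $\mathsf G_1$.
\item The involutions of the $\Lambda_i$ fixing $b_i$ and exchanging $n_1,n_2$ give $\chi(\OO_\Lambda)=1$ and type $\mathsf D$.
\item If on $\Lambda_1$ we instead fix $n_2$ and exchange $b_1,n_1$, we get $\chi(\OO_\Lambda)=0$ and type $\mathsf G_0$.
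\end{itemize}
In all cases the different on the ruling is $b_1+b_2+\frac12O$, where $O$ is the vertex. So any two of these halves can be glued to a split surface. By \eqref{eq: chi split} below, the combination $\mathsf{DG}_1$ has $\chi=1$. It has $p_g>0$, because the 2-form of the first half extends by zero. Hence the assumption $\chi(X)\geq2$ in Theorem~\ref{thm: A} cannot be replaced by $p_g(X)>0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Let $(Y_i,\Gamma_i)$ be the halves of $X$, and $\Gamma\subset X$ the common image of the $\Gamma_i$. By Lemma~\ref{lem: cut}, $p_a(\Gamma)=\max_i p_a(\Gamma_i)$. The ideal of $\Gamma$ is the direct sum of the $\OO_{Y_i}(-\Gamma_i)$, so
\begin{equation}\label{eq: chi split}
\chi(X)=a(Y_1)+a(Y_2)+1-\max\nolimits_i p_a(\Gamma_i).
\end{equation}
The list follows from Proposition~\ref{prop: halves}, and existence from Example~\ref{ex: cones}.
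\end{proof}

\subsection{Normalisations}
The next result is obtained by classical adjunction theory. It is a coarse analogue of \cite[Thm.~1.1]{FPR15}.

\begin{prop}
Let $(Y,\Gamma)$ be a half, $\bar Y$ its normalisation and $Z$ the minimal resolution of $\bar Y$. If $Y$ is not normal, then $(\bar Y,L)$ is the quadric cone with its hyperplane class, or an anticanonically polarised del Pezzo surface of degree $2$ with canonical singularities. If $Y$ is normal, then $Z$ is one of the following:
\begin{enumerate}
\item a K3 surface or an Enriques surface;
\item a weak del Pezzo surface $S$ of degree $1$ blown up twice, with $L=-2K_S-E_1-E_2$;
\item a conic bundle with fibre $F$ over a curve of genus at most $1$, with $K_Z^2=-2$ and $L\equiv F-K_Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $L=2K_Z+B$, where $\frac12B$ is the crepant boundary. The divisor $B$ is effective and integral, and its components of odd multiplicity are rational exceptional curves. There is at least one of these, since $L^2=2$. The integer $K_ZL$ is even and at most $0$, with equality exactly when $Y$ is normal. No $(-1)$-curve is orthogonal to $L$.

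Put $A=K_Z+L$. If $A$ is not nef, the cone theorem shows that $Z$ is a $\pp^1$-bundle with $LF=1$. Then $BF=5$ is odd, so $Z$ contains a horizontal rational exceptional curve. Since $L^2=2$, the surface $\bar Y$ is the quadric cone.

Let $A$ be nef. Then $AL=2+K_ZL\geq0$. If $K_ZL=-2$, the index theorem gives $A\equiv0$, which is the del Pezzo case. If $K_ZL=0$, then $K_Z^2\leq0$ and $A^2=K_Z^2+2\geq0$, which leaves three possibilities.

If $K_Z^2=0$, then $K_Z\equiv0$. As $Z$ contains a rational curve, we get (i).

If $K_Z^2=-1$, contract $(-1)$-curves orthogonal to $A$ as long as possible. We reach a surface $S$ on which $A^2=1$ and $AK_S=-1$. If $K_S+A$ were not nef, $S$ would be a $\pp^1$-bundle with $AF=1$ over a curve of genus $p_a(A)=1$. Then $BF=7$ would give a horizontal rational curve, which is impossible. So $K_S+A$ is nef and orthogonal to $A$, hence numerically trivial. This is (ii).

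If $K_Z^2=-2$, then by the base-point-free theorem $A$ defines a fibration. Its general fibre $F$ has $K_ZF=-LF<0$, so $LF=2$ and $A\equiv F$. The divisor $B$ has a horizontal component, and all its components have geometric genus at most one. This is (iii).
\end{proof}

\begin{example}\label{ex: new}
Let $S$ be a smooth del Pezzo surface of degree $1$ and $\Gamma_S\in|-2K_S|$ an irreducible curve with one node. Blow up the node, and then one of the two points over it on the strict transform of $\Gamma_S$. Let $E_1,E_2$ be the total exceptional divisors on the resulting surface $Z$. Then $Z$ contains
\begin{itemize}
\item the $(-2)$-curve $E=E_1-E_2$,
\item the strict transform $\Gamma=-2K_S-2E_1-E_2$ of $\Gamma_S$, which is elliptic,
\item the strict transform $C=-K_S-E_1$ of an anticanonical curve through the node.
\end{itemize}
The pair $(Z,\Gamma+\frac12E)$ is log-canonical, and $L=2K_Z+2\Gamma+E=2C+E$ is nef, with $L^2=2$, $LE=0$ and $L\Gamma=LC=LE_2=1$. A curve $G\neq E$ with $LG=0$ would be disjoint from $C$, $E$ and $\Gamma+E_2\sim2C$, hence orthogonal to $-K_S=C+E+E_2$, which is impossible. So contracting $E$ gives a rational half of type $\mathsf F$. It determines $(S,\Gamma_S)$, because $K_Z+L=-K_S$. Thus these halves depend on $8+2=10$ moduli.

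Now take a general elliptic K3 surface with a section, which has $18$ moduli. Contract the section and choose a fibre isomorphic to $\Gamma$. This is a half of type $\mathsf E$, and we glue it to the first one so that the two $A_1$ points match.

We obtain a $28$-dimensional family of 2-Gorenstein surfaces with $K^2=1$ and $\chi=3$. Since $\dim\gothM_{1,3}=28$, its general member is not smoothable. In \cite[Thm.~1.1]{CFPR24} the only non-smoothable surfaces listed are unions of two K3 surfaces.
\end{example}

\section{Irreducible surfaces in $\overline\gothM_{1,2}$}\label{sec: moduli}

\begin{lem}\label{lem: families}
The surfaces of types $(A)$, $(H)$, $(N)$, $(Q)$ form non-empty irreducible subsets of $\overline\gothM_{1,2}$, of dimensions $18$, $17$, at most $16$, and $18$ respectively. Their general members are irreducible. The general surface of type $(H)$ or $(N)$ has exactly one non-Gorenstein point, and all its local index-one covers are complete intersections.
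\end{lem}
\begin{proof}
In each case the canonical rings form a flat family over the space of coefficients. For $(N)$ this holds because $R$ is the preimage in $R'$ of a fixed subring of the fixed ring $R'/xR'$. So each type is the image of an open subset of an affine space. For type $(A)$ the general member is smooth, and $\dim\gothM_{1,2}=18$ (see \cite{Cat,FPR17}).

\emph{Type $(H)$.} The only base point of $|\OO(15)|$ is $(0:0:1:0)$, and the general equation contains $y^3t$. So the general surface has one singular point, of type $\frac14(1,1)$, and it has the required invariants by adjunction. There are $27$ monomials of degree $15$, and the group of graded coordinate changes has dimension $1+2+3+4=10$. The ring $R(X,\Gamma)$ is determined by $X$ and automorphism groups are finite, so the dimension is $17$.

\emph{Type $(Q)$.} For general equations the cover is quasi-smooth, by Bertini's theorem, and the involution acts freely on it. The involution preserves the isomorphism $\omega\cong\OO(1)$, so the invariant ring is the canonical ring of the quotient. At each point either one of $x_1^2,x_2^2$ or both of $y^2,yz$ are non-zero, so the quotient is 2-Gorenstein. Fix $f_2=x_1x_2$. Modulo $x^2-x_1x_2$, the invariant octics form a space of dimension $9+6+5+2+1=23$. The remaining coordinate changes rescale $x_1,x_2,y,z$ and add a combination of $xx_1,xx_2$ to $y$. They form a group of dimension $6$, in which the grading torus acts trivially on $f_8$. Since $X$ determines the cover, the dimension is $23-5=18$.

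\emph{Type $(N)$.} For general $f_7$ the surface $X'$ is smooth outside $c=(0:0:1:0)$. At $c$ it is the quotient of an $A_1$ point by $(x,x_1,z)\mapsto(-x,-x_1,z)$, and $\Gamma'$ is the image of two rulings. So $(X',\Gamma')$ is log-canonical with $\Diff=(1)+(-1)+(\infty)$. By \S\ref{ssec: glueing} it glues to a 2-Gorenstein stable surface, which has $K^2=1$ and $\chi=2$.

Outside the common image of $c$ and the node, the singularities are normal crossings and one pinch point. The index-one cover at the remaining point is a cycle of three branches: two copies of the smooth germ at the node, and the $A_1$ germ. This is the degenerate cusp
\[\{e_1e_3-w^2=e_2w=0\}\subset\IC^4 .\]
Finally, $f_7$ has $20$ coefficients. The changes $x\mapsto\alpha x$, $x_1\mapsto x_1+\beta x$, $y\mapsto y+\gamma x^2+\delta xx_1$ preserve the normal form and act with finite stabilisers. So the dimension is at most $16$.
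\end{proof}

Recall that the $\IQ$-Gorenstein deformations of $X$ are the deformations of its canonical covering stack $\kx=[(\operatorname{Spec}R\setminus\{0\})/\mathbb G_m]$, whose local charts are the index-one covers \cite[\S3]{Ha}, \cite{AH}. We need the usual lower bound for the number of moduli in this setting.

\begin{lem}\label{lem: dimension}
Suppose that $X$ has exactly one non-Gorenstein point $P$ and that $\kx$ is a local complete intersection. Then the moduli space has dimension at least $10\chi(X)-2K_X^2$ at $[X]$.
\end{lem}
\begin{proof}
Let $\Theta=R\shom(\Omega_\kx,\OO_\kx)$. This is a perfect complex in degrees $0$ and $1$, whose first cohomology sheaf is supported in dimension at most one. So $H^i(\Theta)=0$ for $i\geq3$, and the dimension in question is at least $h^1(\Theta)-h^2(\Theta)\geq-\chi(\Theta)$.

Embed $\kx$ in a weighted projective stack and apply Riemann--Roch \cite{To} there. For a vector bundle $V$ on $\kx$, the only twisted sector that contributes is that of the involution $\iota$ stabilising $P$. It meets $\kx$ only at $P$, so its contribution depends only on $V$ near $P$. Thus
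\[\chi(V)=\int_\kx\operatorname{ch}(V)\operatorname{td}(\Theta)+\kappa\cdot\operatorname{tr}(\iota\,|\,V_P)\]
for a constant $\kappa$. For $V=\omega_\kx^m$ the last term is $(-1)^m\kappa$. Since \eqref{eq: RR} is a polynomial in $m$, we get $\kappa=0$. With $c_i=c_i(\Theta)$ it follows that $12\chi(X)=c_1^2+c_2$ and
\[\chi(\Theta)=\tfrac16(7c_1^2-5c_2)=2K_X^2-10\chi(X).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: C}]
Let $\mathfrak U$ be the open set of irreducible 2-Gorenstein surfaces in $\overline\gothM_{1,2}$. By Theorem~\ref{thm: A}, the subset $\mathfrak U_1$ of surfaces of types $(A)$, $(H)$, $(N)$ is the locus where $\operatorname{Sym}^2R_2\to R_4$ is injective. So $\mathfrak U_1$ is open.

By Lemmas~\ref{lem: families} and \ref{lem: dimension}, a general surface of type $(H)$ or $(N)$ lies on a component of $\mathfrak U_1$ of dimension at least $18$. For dimension reasons the general point of this component is of type $(A)$. As the three families are irreducible, $\mathfrak U_1$ is contained in the closure of $\gothM_{1,2}$. Hence it is irreducible of dimension $18$, and the surfaces of type $(H)$ form a divisor in it.

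It remains to show that no surface $X$ of type $(Q)$ lies in this closure. By Proposition~\ref{prop: conic}, the divisor $\eta$ defines a non-trivial 2-torsion line bundle on $\kx$, hence a connected \'etale double cover of $\kx$. Suppose $X$ had a $\IQ$-Gorenstein smoothing over a complete discrete valuation ring. The cover extends to all infinitesimal neighbourhoods of the central fibre, and by Grothendieck's existence theorem to the whole family of stacks. By semicontinuity it stays connected on the geometric generic fibre. This is impossible, because smooth surfaces with $K^2=p_g=1$ and ample canonical class are simply connected \cite{Cat}.

So $\mathfrak U_1$ is open and closed in $\mathfrak U$. Its complement is irreducible of dimension $18$ by Lemma~\ref{lem: families}.
\end{proof}

\end{document}
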